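# A short proof of the classification of twisted Calabi–Yau types on two and three vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaddis and Rogalski classified the quivers with two or three vertices that support a twisted Calabi–Yau algebra of dimension 3 and GK dimension 3. Their proof rests on a computer search and leaves three types undecided. We give a short proof by hand and decide those three types.

## 1. The theorem

Let $k$ be algebraically closed of characteristic zero. Let $Q$ be a finite connected quiver with vertices $1,\dots,m$ and incidence matrix $M$. Paths compose from left to right.

A *twisted superpotential* of degree $d$ is a linear combination $\omega$ of paths that is invariant under $a_1\cdots a_d\mapsto\sigma(a_d)a_1\cdots a_{d-1}$, for some graded automorphism $\sigma$ of $kQ$. Its paths run from $i$ to $\mu(i)=\sigma^{-1}(i)$. Put $P_{ij}=\delta_{\mu(i),j}$ and $A=kQ/(\partial_\alpha\omega:\alpha\in Q_1)$, where $\partial_\alpha$ deletes an initial arrow $\alpha$ and kills all other paths. The type $(M,P,d)$ *occurs* if some such $A$ is twisted Calabi–Yau of dimension 3 and has GK dimension 3. In that case $\mu$ is the permutation induced by the Nakayama automorphism.

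Let $Z$ be the $m\times m$ cyclic shift, with $Z_{i,i+1}=1$. For $m=3$, let $T$ be the matrix of the transposition $(23)$, and put
$$D=\begin{pmatrix}1&1&1\\1&0&0\\1&0&0\end{pmatrix},\quad L=\begin{pmatrix}0&1&1\\1&1&0\\1&0&1\end{pmatrix},\quad L'=LT,\quad M_{abc}=\begin{pmatrix}0&a&0\\0&0&b\\c&0&0\end{pmatrix}.$$
Here $a,b,c$ are positive integers with $a^2+b^2+c^2=abc$.

**Theorem.** *Let $m\in\{2,3\}$ and $d\in\{3,4\}$. Up to relabelling vertices, the types that occur are exactly the following.*

| $m$ | $P$ | $M$ for $d=3$ | $M$ for $d=4$ |
|---|---|---|---|
| 2 | $I$ | $2I+Z,\ I+2Z$ | $I+Z,\ 2Z$ |
| 2 | $Z$ | $2I+Z,\ I+2Z,\ 3Z$ | $I+Z$ |
| 3 | $Z$ | $2I+Z,\ 2Z+Z^2,\ I+2Z^2,\ I+Z+Z^2$ | $I+Z,\ I+Z^2,\ Z+Z^2,\ 2Z$ |
| 3 | $T$ | $D+I,\ D+T,\ L+T,\ L'+T$ | $D,\ L,\ L'$ |
| 3 | $I$ | $D+I,\ D+T,\ L+I,\ L'+I,\ M_{abc}$ | $D,\ L,\ L',\ I+Z$ |

*The first three rows are realized by skew group algebras $B\#(\mathbb Z/m)$ with $B$ Artin–Schelter regular of dimension 3.*

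### Previous work

Gaddis and Rogalski [GR, Theorems 1.5, 1.6, 1.8] proved this except for three types, which they left undecided:
$$(L,T,4),\qquad (L',T,4),\qquad (M_*,I,4)\quad\text{with } M_*=\begin{pmatrix}1&1&0\\0&1&1\\2&0&1\end{pmatrix}.$$
They excluded $M_*$ for untwisted $\omega$ by a Macaulay2 computation.

Their hard case is $m=3$, $P=I$. They bound the loops by a Golod–Shafarevich argument and the 2-cycles with Mathematica. A Maple search then produces 41 matrices and families. These are sifted using spectral radii, series expansions, dependencies among relations, and Gröbner bases.

Kaygun [K] has since found parity restrictions and shortened one of these exclusions. Further constructions appear in [GLNW, GK]. I know of no other proof of the classification, and no earlier resolution of the three types.

### What is new

We replace the search by the kernel vector $v$ of $M-M^\top$. It is strictly positive and satisfies a Markov-type equation. It also reduces the denominator of the Hilbert series to one polynomial of degree $d$. The few cases left are settled by elementary arithmetic or an explicit syzygy. No computer and no Golod–Shafarevich bound is needed. For existence, blocks of skew group algebras replace the Ore extensions of [GR].

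Sections 2–5 prove the three theorems of [GR] and exclude $M_*$ for every twist. Section 6 is not needed for those theorems; it constructs the other two undecided types. No result of [GR] is used.

## 2. Standard tools

Let $S$ and $V$ be the spans of the vertices and of the arrows. Write $\omega=\sum_\alpha r_\alpha\alpha$. By twisted invariance, the $r_\alpha$ span the same space $R$ as the $\partial_\alpha\omega$. Put $V_{ij}=e_iVe_j$ and $R_{ij}=e_iRe_j$, and set
$$h(t)=\Big(\sum_n\dim(e_iA_ne_j)\,t^n\Big)_{ij},\qquad p(t)=I-Mt+PM^\top t^{d-1}-Pt^d.$$
We quote two general facts, valid for any number of vertices.

**(F1)** [RR1, Proposition 8.2, Lemma 8.6; BSW, Theorem 6.8]. If $A$ is twisted Calabi–Yau of dimension 3, then $MP=PM$, the $r_\alpha$ form a basis of $R$, and the complex
$$0\to S\omega\otimes_SA\to R\otimes_SA\to V\otimes_SA\to A\to S\to0$$
is exact. Its maps move final letters across the tensor sign. Hence $h=p^{-1}$. Conversely, if $h=p^{-1}$ and both graded socles of $A$ vanish, then $A$ is twisted Calabi–Yau of dimension 3.

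**(F2)** [RR1, Proposition 2.8]. Suppose $h=p^{-1}$. Then $A$ has GK dimension 3 if and only if all zeros of $\det p$ are roots of unity and the largest pole order at $t=1$ of an entry of $h$ is 3.

In Sections 3 and 4, $A$ realizes the type $(M,P,d)$. A *syzygy* is an element of the kernel of $R\otimes_SA\to V\otimes_SA$. Exactness says:
$$\text{if }\textstyle\sum_\alpha r_\alpha\otimes s_\alpha\text{ is a syzygy, there is }\eta\in A\text{ with }s_\alpha=\alpha\eta\text{ for every arrow }\alpha.\tag{1}$$
We always take $\eta$ to have the degree and endpoints dictated by the syzygy.

We use the notation
$$\rho=6-d,\qquad \ell_i=M_{ii},\qquad \beta_i=\rho-\ell_i,\qquad X=M-(\rho-2)I,$$
$$u=t+t^{-1},\qquad q=t^{d-2},\qquad Y=uI-X.$$
The fixed space $U\subseteq\mathbb R^m$ of $P$ is stable under $M$ and $M^\top$, and
$$p(t)=t\,(Y-qY^\top)\quad\text{on }U.\tag{2}$$

## 3. Necessity: the easy cases

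Here we treat every case except $m=3$, $P=I$, $M\ne M^\top$. As in [RR1, GR], we diagonalize.

The entries of $h$ are nonnegative on $[0,1)$, so their sum $\mathbf 1^\top h\,\mathbf 1$ has a triple pole at $1$. Since $\mathbf 1\in U$, the skew operator $p(1)|_U=(M^\top-M)|_U$ is singular. A singular skew operator in dimension at most 2 is zero. So $M|_U$ is symmetric in all our cases.

By (2), each eigenvalue $\xi$ of $X|_U$ gives an eigenvalue $t(1-q)(u-\xi)$ of $p(t)$. By (F2), every $\xi$ lies in $[-2,2]$, and the triple pole forces some $\xi$ to equal 2. Thus **$\rho I-M$ is positive semidefinite and singular on $U$.**

**The candidates.** If $P=Z$, then $M$ is circulant with row sum $\rho$, so it is a sum of $\rho$ powers of $Z$. The same holds if $m=2$ and $P=I$. Indeed, $\beta_1\beta_2=M_{12}^2>0$ with $\beta_i\in\{1,2,3\}$ forces $\beta_1=\beta_2=M_{12}$.

In the other cases we claim that, after relabelling,
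$$M=\begin{pmatrix}a&b&b\\b&c&e\\b&e&c\end{pmatrix},\qquad(\rho-a)(\rho-c-e)=2b^2>0.\tag{3}$$
For $P=T$ this follows from $MT=TM$ and the statements above about $U$.

For $P=I$, semidefiniteness and connectedness give $\beta_i\in\{1,2,3\}$. The rows of $X$ have length at most 2, so an off-diagonal entry $\ge2$ would disconnect the third vertex. Apart from loops, $Q$ is therefore a doubled path or a doubled triangle. The equation $\det(\rho I-M)=0$ gives:

- for a path with middle vertex 1, $\beta_1\beta_2\beta_3=\beta_2+\beta_3$, so $\beta_2$ and $\beta_3$ divide each other and are equal;
- for a triangle, $\beta_1\beta_2\beta_3=\beta_1+\beta_2+\beta_3+2$, which fails for $\{1,2,3\}$, so two of the $\beta_i$ are equal.

So $M$ has the stated shape. Its eigenvalue $c-e$ on $(0,1,-1)^\top$ is less than $\rho$, and the equation in (3) follows.

Both factors in (3) lie in $\{1,2,3\}$. Hence $b=1$ and $\{a,c+e\}=\{\rho-1,\rho-2\}$. For $d=4$ this gives $D,L,L'$. For $d=3$ it gives $D+I$, $D+T$, $L+I$, $L'+T$ and $L+T=L'+I$.

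**The exclusions.** Suppose $M,M^\top,P$ have a common eigenvector, with eigenvalues $\delta,\bar\delta,\pi$. Then
$$1-\delta t+\pi\bar\delta t^{d-1}-\pi t^d=\prod_{j=1}^d(1-\lambda_jt)\qquad\text{with }|\lambda_j|=1.$$
Newton's formula for $\sum\lambda_j^{d-1}$ gives
$$|\delta^{d-1}-(d-1)\pi\bar\delta|\le d.$$
This removes every connected candidate missing from the table. In the first two cases below, take the eigenvector of $Z$ with eigenvalue a primitive $m$th root of unity $\zeta$.

- If $M=\rho Z^j$ and $P\ne Z^{dj}$, the left side is $|\rho^{d-1}-(d-1)\rho\theta|$, where $\theta^m=1\ne\theta$. As $\operatorname{Re}\theta<0$, this exceeds $\rho^{d-1}>d$.
- For $(Z^j(2I+Z^2),Z,3)$ with $m=3$, the left side is $|7+2\zeta|\ge5$.
- For $(L+I,T,3)$ and $(L'+T,I,3)$, the eigenvector $(0,1,-1)^\top$ gives the value $8$.

## 4. Necessity: the hard case

Now let $m=3$, $P=I$ and $K=M-M^\top\ne0$. We show that $M=M_{abc}$ if $d=3$, and $M=I+Z$ if $d=4$.

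By (F1), $\dim R_{ij}=M_{ji}$. Every arrow occurs in $\omega$, so it lies on a closed walk of length $d$. The opposite algebra satisfies the same hypotheses, with matrix $M^\top$.

### 4.1. The kernel vector

Put
$$v=(x,y,z)^\top=(K_{23},K_{31},K_{12})^\top,\qquad\text{so that}\quad \operatorname{adj}K=vv^\top.$$
This vector plays the role of the ranks of exceptional bundles on $\mathbb P^2$, which satisfy Markov's equation [Ru].

**Lemma 1.** *After relabelling, $x,y,z>0$, and*
$$v^\top Mv=\rho|v|^2.\tag{4}$$
*Moreover, every root of*
$$f(u)=(u+2)^{d-3}\det(uI-X)+|v|^2$$
*has the form $\zeta+\zeta^{-1}$ for a root of unity $\zeta\ne1$.*

*Proof.* We have $\operatorname{adj}p(1)=vv^\top\ne0$. So by (F2), $\det p$ vanishes to order exactly 3 at $t=1$.

For a symmetric matrix $C$, expansion gives $\det(C+\lambda K)=\det C+\lambda^2v^\top Cv$. Apply this to $Y$ and to $Y-qY^\top$. By (2),
$$\det p=t^3\big[(1-q)^3\det Y+q(1-q)\,v^\top Yv\big].$$
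Hence $v^\top Yv$ vanishes at $t=1$, which is (4). It follows that $v^\top Yv=(u-2)|v|^2=t^{-1}(1-t)^2|v|^2$. Therefore
$$\det p=t^d(1-t)^3(1+t)^{d-3}f(u).\tag{5}$$
This proves the claim about $f$.

On $[0,1)$ we have $\det p>0$, so $\operatorname{adj}p=(\det p)h$ has nonnegative entries. So does its limit $vv^\top$. Swapping two vertices if necessary, we get $v\ge0$.

Suppose, say, that $x=0$. The block of $X$ on the vertices $2,3$ is then symmetric. By (4), one of its eigenvalues $\xi,\xi'$ satisfies $\xi\ge2$. Cramer's rule gives
$$h_{11}(t)=\frac{t^2(1-q)^2(u-\xi)(u-\xi')}{\det p}.$$
If $\xi>2$, this vanishes somewhere in $(0,1)$. If $\xi=2$, it tends to 0 as $t\to1$. Both are impossible, because $h_{11}\ge1$ on $[0,1)$. ∎

Call the arrows $2\to1$, $3\to2$ and $1\to3$ *backward*. Put $\gamma=\sum_{i<j}M_{ij}M_{ji}$. Since $v>0$, a pair of vertices joined by $n$ backward arrows contributes at least $n(n+1)$ to $\gamma$.

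**Lemma 2.** *If $d=3$ and $Q$ has at least two loops, then $\sum(\ell_i-1)^2+2\gamma\le7$. If $d=4$, then $\sum\ell_i^2+2\gamma\le4$.*

*Proof.* For a polynomial $g$, let $\varepsilon(g)$ be the sum of $u^2-2$ over its roots. The irreducible factors of $f$ are minimal polynomials of numbers $2\cos(2\pi/n)$ with $n\ge2$. Those of degree at most 3 are:

| $g$ | $\varepsilon(g)$ |
|---|---|
| $u+2,\quad u^2-3$ | $2$ |
| $u^2-2,\quad u^3-3u\pm1$ | $0$ |
| $u\pm1,\quad u^2\pm u-1,\quad u^3\pm u^2-2u\mp1$ | $-1$ |
| $u$ | $-2$ |

Those of degree 4 have $n\in\{15,16,20,24,30\}$ and $g(-2)=\Phi_n(-1)\in\{1,2\}$.

Let $d=3$. Then $f$ differs from $\det(uI-X)$ by a constant. So its roots sum to $\sum\ell_i-3\ge-1$, and
$$\varepsilon(f)=\operatorname{tr}X^2-6=\textstyle\sum(\ell_i-1)^2+2\gamma-6.$$
If $u+2\nmid f$, the list gives $\varepsilon(f)\le1$. If $f=(u+2)g$, the roots of $g$ sum to at least 1. Then $g$ is $u^2-u-1$, $u(u-1)$ or $(u-1)^2$, and again $\varepsilon(f)\le1$.

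Let $d=4$. In the same way, $\varepsilon(f)=\sum\ell_i^2+2\gamma-4$. The value $f(-2)=|v|^2$ is a sum of three positive squares, so it is not $0,1,2$ or $5$. Hence $f$ is reducible and $u+2\nmid f$. If $\varepsilon(f)>0$, the list forces $f=(u^2-3)g$ with $g$ an irreducible quadratic. But then $f(-2)=g(-2)\in\{1,2,5\}$, a contradiction. ∎

The next lemma is a special case of [GR, Lemma 6.5]. We reprove it.

**Lemma 3.** *If there is a loop at $i$, then some path in $\omega$ contains both a loop at $i$ and an arrow that is not a loop.*

*Proof.* Otherwise $\sum r_l\,l=\sum l\,\partial_l\omega$, where $l$ runs over the loops at $i$. So $\sum r_l\otimes l$ is a syzygy. In (1), the loops force $\eta=e_i$, while any other arrow into $i$ forces $\eta=0$. ∎

### 4.2. Degree three

A closed walk of length 3 is three loops, a loop with a 2-cycle, or a triangle. By Lemma 3, every loop therefore sits at an end of a backward arrow. If there is no backward arrow, there are no loops, and (4) reads $xyz=x^2+y^2+z^2$. This is the family $M_{abc}$.

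Assume now that there is a backward arrow. We derive a contradiction in three steps.

**Step 1: there is only one backward arrow.** If there are at least two loops, this holds because Lemma 2 gives $\gamma\le3$.

Otherwise $2+2\gamma\le\operatorname{tr}X^2\le12$, since the roots of $f$ lie in $[-2,2]$. So there are at most two backward arrows, and they are not parallel. Suppose there are two. Each lies on a closed walk of length 3, so each has a loop at one end. After a cyclic relabelling, the only loop $l$ is at vertex 1, and the backward arrows are $b:2\to1$ and $b':1\to3$.

Then $r_b=la$ and $r_{b'}=gl$ for nonzero $a\in V_{12}$ and $g\in V_{31}$. Thus $r_{b'}\otimes a$ is a syzygy, and (1) gives $a\in kb'$, which is absurd. (This overlap also underlies [GR, Lemma 6.7].)

Label the backward arrow $b:2\to1$. Then $\ell_3=0$ and $\ell_1+\ell_2\ge1$. Passing to the opposite algebra and swapping 1 and 2 if necessary, assume $\ell_1\ge\ell_2$. We have
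$$M=\begin{pmatrix}\ell_1&z+1&0\\1&\ell_2&x\\y&0&0\end{pmatrix},\qquad f=(u+1)\big[(u+1-\ell_1)(u+1-\ell_2)-z-1\big]+\nu,$$
where $\nu=x^2+y^2+z^2-(z+1)xy$. Equation (4) becomes
$$3\nu=\ell_1x^2+\ell_2y^2-xy.\tag{6}$$
The definition of $\nu$ and the inequality $f(-2)\le0$ give, respectively,
$$z=1\ \Rightarrow\ \nu=(x-y)^2+1,\qquad\qquad \ell_2=0\ \Rightarrow\ \nu\le\ell_1-z.\tag{7}$$

**Step 2: there is only one loop.** Otherwise Lemma 2 gives $(\ell_1-1)^2+(\ell_2-1)^2+2z\le4$. This leaves four possibilities for $(\ell_1,\ell_2)$.

- $(1,1)$, with $z\le2$. By (6), $3\nu=(x+y)^2-3xy$. Modulo 3, this gives $y\equiv-x$ and then $\nu\equiv x^2$. The definition of $\nu$ now gives $z^2\equiv(1-z)x^2$, which is false for $z=1,2$.
- $(2,0)$, with $z=1$. By (7), $\nu=1$ and $x=y$. Then (6) gives $x^2=3$.
- $(2,1)$, with $z=1$. By (6), $3$ divides $x^2+(x+y)^2$. So it divides $x$ and $y$, and then also $\nu$. This contradicts (7).
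- $(2,2)$, with $z=1$. The roots of $f$ sum to 1 and $\varepsilon(f)=1$. The list forces $f=(u-1)(u^2-3)$. So $\nu=f(-1)=4$, contradicting (7).

**Step 3: one loop is impossible.** Now $(\ell_1,\ell_2)=(1,0)$. By (7), $z\ne1$ and $\nu<0$. So (6) gives $x<y$.

Let $l$ be the loop. The part of $\omega$ beginning with $l$ is $\kappa l^3+lab$ for some $\kappa\in k$ and $a\in V_{12}$. Hence $\partial_l\omega=\kappa l^2+ab$ and $r_b=la$, so $a\ne0$. In $A$ we get $aba=-\kappa l^2a=0$. Thus $r_b\otimes ba$ is a syzygy.

By (1), there is $\eta\in V_{12}$ with $b\eta=ba$ and $V_{31}\eta=0$ in $A$. Since $R_{22}=0$, we have $\eta=a$. So $V_{31}a\subseteq R_{32}$. Comparing dimensions gives $y\le x$, a contradiction.

### 4.3. Degree four

If there were no loop, every arrow would have an opposite arrow, since it lies on a closed walk of length 4. That would give $\gamma\ge6$, against Lemma 2. So there is a loop. Lemma 2 then shows that there is no backward arrow and that $\sum\ell_i^2\le4$.

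Equation (4) and the inequality $f(2)>0$ become
$$3xyz=\sum\beta_iv_i^2,\qquad\sum(4\beta_i-3)v_i^2<12\beta_1\beta_2\beta_3.$$
These conditions are symmetric in the indices, so there are four cases for $(\beta_1,\beta_2,\beta_3)$.

- $(0,2,2)$. Divide $3xyz=2(y^2+z^2)$ by $\gcd(y,z)^2$. Then 3 divides a sum of two coprime squares, which is impossible.
- $(1,2,2)$. The inequality gives $y,z\le2$. The equation, as a quadratic in $x$, has discriminant $-7$, $-4$ or $80$. None is a square.
- $(1,1,2)$. The inequality gives $z=1$ or $v=(1,1,2)^\top$. The latter fails the equation. For $z=1$ the equation is $(x+y)^2+2=5xy$, which is impossible modulo 5.
- $(1,1,1)$. Here $3xyz=|v|^2<12$. So $v$ is $(1,1,1)^\top$ or a permutation of $(1,2,1)^\top$.

Thus $M$ is $I+Z$ or $M_*$.

### 4.4. The matrix $M_*$ does not occur

This quiver has loops $l_1,l_2,l_3$, arrows $a:1\to2$ and $b:2\to3$, and two arrows $3\to1$. Write
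$$r_a=bg_1l_1+l_2bg_2+bl_3g_3,\qquad g_i\in V_{31}.$$
By Lemma 3, $\omega$ contains a triangle with $l_i$ inserted. By twisted invariance, it contains such a path ending in $a$. So each $g_i\ne0$. Since $\dim R_{13}=2$, the elements $l_1ab$, $al_2b$, $abl_3$ span a line in $A$.

If $abl_3\ne0$, write $al_2b=\kappa abl_3$. Then $ar_a=0$ gives
$$ab\psi=0,\qquad\text{where }\psi=g_1l_1+l_3(\kappa g_2+g_3)\ne0.\tag{8}$$
So in any case $abs=0$ for some nonzero $s\in e_3A$ of degree 1 or 2, namely $l_3$ or $\psi$.

Suppose $l_1ab=0$. Choose a basis $g,g'$ of $V_{31}$ with $r_g=l_1ab$. Then $r_g\otimes s$ is a syzygy, so $s=g\eta$ and $g'\eta=0$. There are no relations in degree at most 2, so $\eta=0$, a contradiction. Hence $l_1ab\ne0$. The same argument in the opposite algebra gives $abl_3\ne0$.

Therefore (8) holds, and $al_2b\psi\in k\,l_1ab\psi=0$. Every path in $r_b$ ends in $a$ or $al_2$, so $r_b\otimes b\psi$ is a syzygy. By (1), $b\psi=b\eta$ and $l_3\eta=0$ for some $\eta\in e_3A_2e_1$. Since $R_{31}=0$, we get $\eta=0$. So $b\psi$ is a nonzero element of $R_{21}=kr_a$. This is impossible, because $r_a$ involves $l_2$ and $b\psi$ does not.

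This proves necessity.

## 5. Existence

**The Markov family.** Like [GR], we quote the construction of Iyama and Reiten [IR, after Proposition 7.2]: each $M_{abc}$ carries a cubic superpotential whose algebra is Calabi–Yau of dimension 3. (See [BS] for the description by helices on $\mathbb P^2$.) Markov's equation is (4), so (5) holds, with $f=(u+1)^3$. Thus $\det p=(1-t^3)^3$ and $\operatorname{adj}p(1)\ne0$. By (F2), the GK dimension is 3.

**Skew group algebras.** Let $B$ be Artin–Schelter regular of dimension and GK dimension 3, with superpotential $\omega$. Let a finite group $G$ act linearly on $B_1$ and scale $\omega$ by a character $\chi$. Then $B\#G$ is twisted Calabi–Yau of dimension 3 [RRZ, Theorem 4.1]. So is the basic algebra of each of its blocks [RR2], and this is a derivation-quotient algebra [BSW, Theorem 6.8].

A block has GK dimension 3, since it is free of finite rank over $B$. Its vertices are irreducible representations of $G$. The resolution (F1) for $B$ is $G$-equivariant, so $M$ and $P$ are the matrices of $B_1\otimes-$ and $\chi\otimes-$.

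We use the following regular algebras.

- The polynomial ring $B_-$ and the $(-1)$-skew polynomial ring $B_+$ in three variables. A monomial matrix scales $\omega$ by its determinant and by its permanent, respectively.
- The algebras $C_\lambda$, for $\lambda^4=1$, with $\omega=x^2y^2+\lambda xy^2x+\lambda^2y^2x^2+\lambda^3yx^2y$. The one overlap $x^2y^2$ of the two relations resolves. This gives the basis $y^i(xy)^jx^n$, so (F1) applies. Swapping $x$ and $y$ scales $\omega$ by $\lambda^2$.
- The algebras of types E and H in [AS, Tables 3.9, 3.11, Theorem 3.10]. Their superpotentials are combinations of the rotations of $x^2z,y^2x,z^2y$ for $E_3$; of $y^3x,x^4$ for $E_4$; and of $y^3x,x^3y$ for $H$.

For $G=\mathbb Z/m$, tensoring with a generating character has matrix $Z$. We describe diagonal actions by their weights.

For the dihedral group of order $2n$, fix a primitive $n$th root of unity $\zeta$. Let $W_j$ be the representation in which the rotation acts by $\operatorname{diag}(\zeta^j,\zeta^{-j})$ and a reflection swaps the coordinates. Then $W_i\otimes W_j=W_{i+j}\oplus W_{i-j}$.

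- For $S_3$, order the vertices as $W_1,1,\mathrm{sgn}$. Tensoring with $W_1$ gives $D$, and tensoring with $\mathrm{sgn}$ gives $T$.
- For the dihedral group $G_{24}$ of order 24, take the block with vertices $W_3,W_1,W_5$. Let $\epsilon$ be a character sending the rotation to $-1$. Tensoring with $W_2,\ W_4,\ \epsilon,\ \det W_j$ gives $L,\ L',\ T,\ I$, respectively.

| $G$ | $B$ | Action on $B_1$ | $(M,P)$ |
|---|---|---|---|
| $\mathbb Z/m$ | $B_-$ | weights $a,b,c$ | $(Z^a+Z^b+Z^c,\ Z^{a+b+c})$ |
| $\mathbb Z/m$ | $C_1$ | weights $a,b$ | $(Z^a+Z^b,\ Z^{2a+2b})$ |
| $\mathbb Z/2$ | $B_+$ | a transposition; its negative | $(2I+Z,I)$; $(I+2Z,Z)$ |
| $\mathbb Z/2$ | $H$ | weights $0,1$ | $(I+Z,Z)$ |
| $\mathbb Z/3$ | $E_3$ | weights $0,2,1$ | $(I+Z+Z^2,Z)$ |
| $\mathbb Z/3$ | $E_4$ | weights $a,b$ | $(Z^a+Z^b,\ Z^a)$ |
| $S_3$ | $B_+$; $B_-$ | permutation | $(D+I,I)$; $(D+I,T)$ |
| $S_3$ | $B_+$; $B_-$ | permutation $\otimes\,\mathrm{sgn}$ | $(D+T,T)$; $(D+T,I)$ |
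| $S_3$ | $C_1$; $C_{\sqrt{-1}}$ | $W_1$ | $(D,I)$; $(D,T)$ |
| $G_{24}$ | $C_1$ | $W_2$; $W_4$ | $(L,I)$; $(L',I)$ |
| $G_{24}$ | $B_-$ | $W_2\oplus1$; $W_4\oplus1$ | $(L+I,I)$; $(L'+I,I)$ |
| $G_{24}$ | $B_-$ | $W_2\oplus\epsilon$; $W_4\oplus\epsilon$ | $(L+T,T)$; $(L'+T,T)$ |

The cyclic and $S_3$ examples are essentially those of [GR]. The idea of using a block also appears there, following [CHI].

We have now realized every listed type except $(L,T,4)$ and $(L',T,4)$. **This completes the proof of the theorems of [GR].**

## 6. The two remaining types occur

The quiver of $L$ has arrows $a_i:1\to i$, $b_i:i\to1$ and loops $l_i$, for $i=2,3$. Put $z_1=a_2b_2+a_3b_3$. For $\{i,j\}=\{2,3\}$, define
$$r_{1i}=a_il_i^2-z_1a_i,\qquad r_{i1}=l_i^2b_i-b_iz_1,\qquad r_{ij}=l_ib_ia_j-b_ia_jl_j.$$
Let $A$ be the quotient by these six relations. Expanding both sides shows that
$$\omega:=\sum_{i=2,3}(a_ir_{i1}+b_ir_{1j}+l_ir_{ij})=\sum_{i=2,3}(r_{i1}a_j+r_{1j}b_j-r_{ij}l_j).$$
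So $A$ is the algebra of a twisted superpotential with $P=T$.

The element $z=z_1+l_2^2+l_3^2$ is central in $A$. There is an automorphism $\tau$ exchanging the indices 2 and 3, and an anti-automorphism exchanging $a_i$ and $b_i$.

**A matrix representation.** Let
$$\Gamma=k\langle l,y\rangle/([l^2,y],[l,y^2]),\qquad \deg l=1,\quad\deg y=2.$$
With $c=ly+yl$, this is an Ore extension of the polynomial ring $k[l,c]$ by $y$. So it is a domain with Hilbert series $1/\Delta$, where $\Delta=(1-t)(1-t^2)(1-t^3)$.

Put $w=l^2/2+y$ and $\bar w=l^2/2-y$. Then $\Gamma=k[l,c]\oplus w\Gamma$. The relations of $\Gamma$ say exactly that $l^2$ and $\bar ww$ are central. Hence there is a homomorphism $\phi:A\to M_3(\Gamma)$, given in matrix units by
$$a_2\mapsto wE_{12},\quad b_2\mapsto E_{21},\quad a_3\mapsto E_{13},\quad b_3\mapsto\bar wE_{31},\quad l_i\mapsto lE_{ii}.$$

**All entries of $h$ except $h_{11}$.** There is also a homomorphism $\Gamma\to e_2Ae_2$ with $l\mapsto l_2$ and $w\mapsto b_2a_2$. Indeed, $l_2^2$ is central in $e_2Ae_2$, and $(l_2^2-b_2a_2)b_2=b_2a_3b_3$. So $\bar ww$ maps to $b_2a_3b_3a_2$, which commutes with $l_2$.

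The sum $\Gamma b_2+\Gamma e_2+\Gamma b_2a_3$ is stable under right multiplication by arrows, so it equals $e_2A$. Applying $\phi$ shows that it is free over $\Gamma$ on these three elements. Thus the second row of $h$ is $(t,1,t^2)/\Delta$. The two symmetries give the remaining entries other than $h_{11}$.

**The entry $h_{11}$.** The ring $e_1Ae_1$ is generated by the elements $a_il_i^nb_i$. Modulo the ideal $e_1Ae_2Ae_1=a_2\Gamma b_2$, it is generated by the commuting elements $z_1$ and $c_1=a_2l_2b_2-a_3l_3b_3$. Therefore
$$e_1Ae_1=k[z_1,c_1]+a_2\Gamma b_2.$$
In the corner $\Gamma E_{11}\cong\Gamma$ we have $\phi(z_1)=l^2$ and $\phi(c_1)=c$. So $\phi$ maps $e_1Ae_1$ isomorphically onto $k[l^2,c]\oplus w\Gamma$. We conclude that
$$h=\frac1\Delta\begin{pmatrix}1-t+t^2&t&t\\t&1&t^2\\t&t^2&1\end{pmatrix}=(I-Lt+TLt^3-Tt^4)^{-1},$$
where the last equality is checked by multiplying out.

These descriptions also show that $z$ is not a zero divisor, so both socles vanish. By (F1) and (F2), the type $(L,T,4)$ occurs.

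**The last type.** We use a Zhang twist, as in [GLNW]. On $kQ$ and $A$, define $s*s'=s\,\tau^n(s')$ for $s$ of degree $n$. Then $(kQ,*)$ is the path algebra of $LT=L'$. Since $\tau\omega=\omega$,
$$\omega=\sum_\alpha r_\alpha*\tau(\alpha)=\sum_\alpha\tau\sigma(\alpha)*r_\alpha.$$
So $\omega$ is still a twisted superpotential with $P=T$, and its algebra is $(A,*)$. The socles still vanish. The Hilbert series is obtained by substituting $Tt$ for $t$, which gives $(I-L't+TL't^3-Tt^4)^{-1}$. Hence $(L',T,4)$ occurs, and the Theorem is proved. ∎
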